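\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{alg}{Algorithm}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\NP{\mathbb{N}\mathbb{P}}

\begin{document}
\title{Discrete Tomography of Arbitrary Sets below the Katz Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many line sums are needed to reconstruct an arbitrary subset of the $n\times n$ grid. Linear inversion needs $n^2$ of them. We show that the answer is of order $n^2/\log n$ if the directions may be chosen at random. More precisely, we give a polynomial-time algorithm that recovers each set exactly, with high probability, from X-rays comprising $O(n^2/\log n)$ line sums. This is optimal up to a constant factor, and no assumption is made on the set. A vanishing fraction of the data is requested adaptively, and we also give two non-adaptive variants. The result applies to particle tracking with two fixed cameras in a shear flow. Finally, we show that a fixed family of $O(n^2(\log\log n)^2/\log n)$ lines determines all subsets of the grid simultaneously.
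\end{abstract}

\maketitle

\section{Introduction}

Suppose that particles occupy an unknown subset $F$ of the $n\times n$ grid. An X-ray reports the number of particles on each line parallel to a given direction. We want to recover $F$ exactly and efficiently from as few of these \emph{line sums} as possible.

For any fixed set of at least three lattice directions, reconstruction is $\NP$-hard \cite{GGP}. If the particles move according to a known displacement field, then each exposure gives a new view of the same configuration, even if the cameras are fixed \cite{DPS}. Alpers and Gritzmann \cite{AG} studied whether such additional data can be used efficiently, and proved $\NP$-hardness already for two cameras and two exposures. It is therefore natural to ask how much data makes exact and efficient reconstruction possible.

For real-valued images the answer is classical. By Katz's criterion \cite{Katz}, the X-rays in a set of primitive directions $u$ determine all functions on the grid if, and only if, $\sum|u_1|\ge n$ or $\sum|u_2|\ge n$. This takes at least $n^2$ line sums. The premise of discrete tomography is that binary images should need fewer. For convex sets this is true \cite{GG}, and for piecewise constant images there is numerical evidence \cite{GKMZ}. For unrestricted subsets of the grid, four suitable directions suffice \cite{Hajdu,BDP}, and there is a corresponding reconstruction algorithm \cite{DP}. These direction vectors, however, have total length of order $n$, so the number of line sums remains of order $n^2$. The recent theorem of Alpers \cite{Alpers}, that $O(\sqrt N)$ directions determine any $N$ lattice points, also needs at least this order for dense sets. If arbitrary subsets may be counted instead of lines, then the coin weighing theorems \cite{ER,Lind} give $\Theta(n^2/\log n)$.

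We show that X-rays attain the coin weighing bound for every set, in polynomial time (Theorem~\ref{thm:main}). The only randomness lies in the choice of the directions. We are not aware of an earlier guarantee with $o(n^2)$ line sums that covers all sets.

Our algorithm recovers the image along a moving parabolic front. A line that is nearly tangent to the front contains few unknown points, and weighting these lines appropriately produces a harmonic sum. This is the source of the factor $\log n$. Decoding along a front by weighted scores is an idea from \emph{spatial coupling} in group testing and pooled data \cite{CGHL,HM,TPV}. There, the items are assigned to the tests at random. Here, one direction vector fixes an entire X-ray, and the image may be strongly correlated along lattice lines. We remove these correlations by Fourier analysis, and then show how the Fourier coefficients needed for this can be found and measured.

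Section~\ref{sect:notation} fixes the notation and summarizes the results. Section~\ref{sect:front} contains the decoder, which relies on a small amount of auxiliary information. Section~\ref{sect:models} obtains this information in three measurement models. Section~\ref{sect:unique} treats uniqueness for fixed lines, and Section~\ref{sect:conclusion} lists what remains open.

\section{Notation, basics and main results}\label{sect:notation}

\subsection{Discrete tomography}
Let $G=\{0,\dots,n-1\}^2$, let $F\subseteq G$, and let $f=\chi_F$ be its characteristic function on $\Z^2$. A \emph{direction} is a primitive vector $u\in\Z^2$. The \emph{X-ray} of $f$ in direction $u$ consists of the line sums $\sum_{k\in\Z}f(z+ku)$. Its \emph{cost} is the number of lines parallel to $u$ that meet $G$, which is at most $n(|u_1|+|u_2|)$. A function supported in $G$ is a \emph{ghost} for a set of directions if its X-rays in these directions vanish.

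Logarithms are natural, and $e(\theta)=\exp(2\pi i\theta)$. For a finitely supported function $g$ on $\Z^2$ we put
\[
\widehat g(\xi)=\sum_z g(z)e(-z\cdot\xi),\qquad \|g\|_*=\sup_{\xi\in\R^2}|\widehat g(\xi)|.
\]
We use three standard facts.
\begin{enumerate}[(F1)]
\item If $\Gamma$ is a coset of $k\Z^2$, then $\|g\chi_\Gamma\|_*\le\|g\|_*$.
\item Let $W=\{z_0+k(i,j):0\le i<a,\ 0\le j<b\}$ with $a,b\le 2n$. The characters with the \emph{basic frequencies} $(i/(ka),j/(kb))$, $0\le i<a$, $0\le j<b$, form an orthogonal basis on $W$. If $g$ is supported in $W$ and $|\widehat g|\le\varepsilon$ at these frequencies, then $\|g\|_*=O(\varepsilon\log^2n)$.
\item If $B$ is an axis-parallel square of lattice points of side at most $n$, then $\int_{[0,1]^2}|\widehat{\chi_B}|=O(\log^2 n)$.
\end{enumerate}
The first holds because $\chi_\Gamma$ is an average of unimodular multiples of characters. The others are the classical bounds on Lebesgue constants \cite{Zyg}, applied in each variable.

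We also use Hoeffding's inequality \cite{Hoe}: a sum of independent variables with ranges of lengths $b_i$ exceeds its mean by $s$ with probability at most $\exp(-2s^2/\sum b_i^2)$.

\subsection{Dynamic discrete tomography}
In the model of \cite{AG}, known displacement fields transport the particles from one exposure to the next. Hence the initial set determines all tracks. We consider the shears
\[
\Phi_s(z)=(z_1,z_2-sz_1)\qquad(s\in\mathbb Q).
\]
If $u_1\neq0$ and $s=u_2/u_1$, then the horizontal X-ray of $\Phi_s(F)$ is the X-ray of $F$ in direction $u$. Only lines that meet the transported grid count towards the cost.

\subsection{The basic algorithmic problem}
We study the following task.

\medskip
\noindent\textsc{Recovery}.\\
\emph{Instance:} $n$, and access to the line sums of an unknown set $F\subseteq G$.\\
\emph{Task:} Find $F$.
\medskip

A \emph{scheme} is a randomized algorithm for this task, and its \emph{cost} is the maximum number of line sums that it reads. It is \emph{non-adaptive} if all lines are chosen before any sum is read. It is \emph{reliable} if there is $\gamma>0$ such that, for all large $n$ and \emph{every} $F\subseteq G$, it returns $F$ with probability at least $1-n^{-\gamma}$. Running times are measured in terms of $n$.

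For fixed random choices, a scheme of cost $M$ has at most $(n+1)^M$ possible outputs. Averaging over $F$ shows that success probability $1/2$ already requires
\begin{equation}\label{eq:lower}
M\ge \frac{n^2-1}{\log_2(n+1)}.
\end{equation}

Throughout, $\alpha\in(0,1/4)$ is fixed, $n$ is sufficiently large, and implied constants may depend on $\alpha$. Exponentials and logarithms are evaluated to $O(\log n)$ bits. The estimates in which they occur leave room for errors of size $n^{-10}$, which we do not track.

\subsection{Main results}
We construct three reliable schemes of cost $O(n^2/\log n)$. By \eqref{eq:lower}, this is optimal.

The first reads only complete X-rays and runs in polynomial time (Theorem~\ref{thm:main}). At most $n^{3/2+\alpha}$ of its line sums are requested adaptively. The other two are non-adaptive (Theorem~\ref{thm:nonadaptive}). One of them runs in polynomial time and reads, besides complete X-rays, at most $n^\alpha$ individual lines. The other reads only complete X-rays and runs in time $O(2^{n^\alpha})$. Corollary~\ref{cor:dynamic} gives the consequence for particle tracking.

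In these results the set is fixed before the directions are drawn. For directions that are fixed in advance, Theorem~\ref{thm:ghosts} gives explicit X-rays of cost $O(n^2(\log\log n)^2/\log n)$ with very few short integer ghosts. Together with $O(n^2/\log n)$ further lines, they determine all subsets of $G$. On their own, they determine a slight random perturbation of any set with high probability (Corollary~\ref{cor:unique}).

\section{Reconstruction along a front}\label{sect:front}

\subsection{Short chords}
Points will be recovered in roughly increasing order of
\[
\varphi(z)=z_2-z_1^2/n.
\]
Given a scale $0<\rho\le n$ and a point $c\in G$, we put $h=\rho^2/n$ and use the local coordinates
\[
x(z)=\frac{z_1-c_1}{\rho},\qquad y(z)=\frac{\varphi(z)-\varphi(c)}{h}.
\]
Consider a direction $u=(\rho,mh)+v$ with $m\in\Z$ and $v\in[0,h/10]^2$. We call $r=m-\lfloor 2c_1/\rho\rfloor$ its \emph{reach} at $c$.

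\begin{lem}\label{lem:chord}
Let $t\ge1$ and $r\ge10t$. Let $z\in\Z^2$ satisfy $0\le z_1\le2n$, $|x(z)|\le t$ and $y(z)\le t$. Then $y(z+ku)\le-1$ for all integers $k\notin[0,2r]$. For $k\in[0,2r]$ we have $|x(z+ku)|\le r^2$ and $y(z+ku)\le r^2$.
\end{lem}

\begin{proof}
We have $y(z+ku)=y(z)+kr'-k^2u_1^2/\rho^2$, where
\[
r'=m-\frac{2c_1}{\rho}-2x(z)+\frac{v_2}{h}-\frac{2z_1v_1}{nh}.
\]
Thus $|r'-r|\le4t\le r/2$ and $y(z+ku)\le t+k(r'-k)$. The last expression is at most $t-r/2$ for $k\le-1$, at most $t-r^2$ for $k>2r$, and always at most $t+9r^2/16$. Finally, $|x(z+ku)|\le t+1.1k$ for $k\ge0$.
\end{proof}

\subsection{Cells, bundles and sketches}
For the rest of this section and in Section~\ref{sect:models}, let $w=\lfloor n^{\alpha/1000}\rfloor$. By adding empty rows and columns we may assume that $10w^2$ divides $n$. Put
\[
\rho=n/w,\qquad h=n/w^2,\qquad \lambda=h/10 .
\]
A \emph{box} is an integer translate of $\{0,\dots,\lambda-1\}^2$. We partition $G$ into $100w^4$ boxes, called \emph{cells}.

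Let $B\subseteq[0,4n]^2\setminus\{0\}$ be a box. The number of its non-primitive vectors is at most
\[
\sum_{q\le4n,\ q\text{ prime}}(\lambda/q+1)^2\le0.46\lambda^2+O(n\log n)\le\lambda^2/2.
\]
A \emph{random direction in $B$} is a uniformly chosen primitive vector of $B$. For every $\psi\ge0$ it satisfies
\begin{equation}\label{eq:prim}
\E\,\psi(u)\le 2\lambda^{-2}\sum_{u\in B}\psi(u).
\end{equation}

A \emph{bundle of spacing $\Delta$}, where $\Delta\le w$ is a positive integer, consists of independent random directions, one in each of the boxes
\[
(\rho,mh)+\{0,\dots,\lambda-1\}^2\qquad(m\in\Delta\Z\cap[0,3w]).
\]
Its cost is at most $(4w/\Delta)\cdot5\rho n=20n^2/\Delta$.

A \emph{sketch} of a cell $Q$ is a complex function $f_Q^\sharp$, supported in $[0,2n)^2$, such that
\[
\|f\chi_Q-f_Q^\sharp\|_*\le w^{-45}n^2 .
\]
In this section, $F$ and one sketch for each cell are fixed, and the sketches are available to the decoder.

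Each cell is recovered in $J$ rounds, followed by a final correction. The parameters of the rounds are
\[
\delta_0=1,\quad\delta_{j+1}=\tfrac12\delta_j^{3/2},\qquad
R_0=w^{1/10},\quad R_{j+1}=R_j^{1/100},\qquad
\Delta_j=\Bigl\lfloor\frac{\log R_j}{5000\,\delta_j^{1/4}}\Bigr\rfloor,
\]
and $J$ is the least index with $\delta_J\le\log^{-3}n$. Then $J=O(\log\log\log n)$, and for $j\le J$,
\begin{equation}\label{eq:sizes}
\delta_j\ge\log^{-5}n,\qquad R_j\ge\exp\bigl(\sqrt{\log n}\bigr),\qquad 1\le\Delta_j\le\log^3n .
\end{equation}
In particular, each $R_j$ exceeds every fixed power of $\log n$.

We order the cells by the value of $\varphi$ at their lower left corners. Let $Q_0$ be the current cell and $c$ its corner, and suppose that $f$ is known on all earlier cells. On each cell, $x$ and $y$ vary by less than $1$. Hence
\begin{equation}\label{eq:known}
f(z)\text{ is known for every }z\in\Z^2\text{ with }y(z)\le-1 .
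\end{equation}
Let $Z_j$ be the union of the cells that contain a point with $|x|\le R_j^2$ and $y\le R_j^2$. Then $Z_0\supseteq\dots\supseteq Z_J\supseteq Q_0$.

Let $z\in Z_{j+1}$, and let $u$ be a direction of a bundle with reach $r\in[\sqrt{R_j},R_j]$. Put $K_u=2r$. By \eqref{eq:known} and Lemma~\ref{lem:chord} with $t=R_{j+1}^2+1$, the X-ray in direction $u$ yields
\begin{equation}\label{eq:S}
S_u(z)=\sum_{k=0}^{K_u}f(z+ku).
\end{equation}
Moreover, every point in this sum lies in $Z_j$ or outside $G$.

A function $\tilde f:\Z^2\to\{0,1\}$ supported in $Z_j$ is \emph{$j$-accurate} if
\begin{equation}\label{eq:accurate}
|\{z\in Q\cap\Gamma:\tilde f(z)\ne f(z)\}|\le2\delta_j\lambda^2/k^2
\end{equation}
for all cells $Q\subseteq Z_j$, all integers $1\le k\le2R_j$, and all cosets $\Gamma$ of $k\Z^2$. Since $|Q\cap\Gamma|\le2\lambda^2/k^2$, the zero function is $0$-accurate. Round $j$ turns a $j$-accurate function into a $(j+1)$-accurate one.

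\subsection{Removing correlations}
Fix $j<J$ and a $j$-accurate function $\tilde f$. We first use the sketches to remove the large Fourier coefficients of its error.

\begin{lem}\label{lem:clean}
For each $1\le k\le2R_j$ we can compute, in polynomial time, a real function $f_k$ supported in $Z_j$ such that $g_k=f\chi_{Z_j}-f_k$ satisfies
\[
\|g_k\|_2\le2n,\qquad\|g_k\|_*\le w^{-40}n^2,\qquad
\sum_{u\in B}g_k(z+ku)^2\le9\delta_j\lambda^2
\]
for every box $B$ and every $z\in\Z^2$.
\end{lem}

\begin{proof}
Put $g=f\chi_{Z_j}-\tilde f$ and $\varepsilon=w^{-45}n^2$. Consider a piece $W=Q\cap\Gamma$, where $Q\subseteq Z_j$ is a cell and $\Gamma$ is a coset of $k\Z^2$. By (F1), the known function $g^\sharp=f_Q^\sharp\chi_\Gamma-\tilde f\chi_W$ satisfies $\|g\chi_W-g^\sharp\|_*\le\varepsilon$.

Define $s_W$ on $W$ by its coefficients at the basic frequencies. The coefficient at $\xi$ is $\widehat{g^\sharp}(\xi)$ if this number has modulus at least $2\varepsilon$, and $0$ otherwise. In either case, the coefficient of $g\chi_W-s_W$ has modulus at most $\min\{|\widehat{g\chi_W}(\xi)|,3\varepsilon\}$. By (F2),
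\[
\|g\chi_W-s_W\|_2\le\|g\chi_W\|_2,\qquad\|g\chi_W-s_W\|_*=O(\varepsilon\log^2n).
\]
Both bounds persist if $s_W$ is replaced by its real part. Put $f_k=\tilde f+\sum_W\operatorname{Re}s_W$.

The pieces are disjoint, and there are at most $100w^4k^2\le400w^{4.2}$ of them. This gives the first two bounds. The set $z+kB$ meets at most $(k+1)^2\le4k^2$ pieces, so the third follows from \eqref{eq:accurate}.
\end{proof}

Part (b) of the next lemma is a version of the Fourier estimate for three-term progressions that goes back to Roth \cite{Roth}.

\begin{lem}\label{lem:corr}
Let $E$ be a subset of a cell, and let $1\le k,l\le2R_j$.
\begin{enumerate}[(a)]
\item If $u,u'$ are two different members of a bundle, then
\[
\E\,\Bigl|\sum_{z\in E}g_k(z+ku)\,g_l(z+lu')\Bigr|\le w^{-33}\lambda^2 .
\]
\item If $k\ne l$ and $B$ is a box, then
\[
\Bigl|\sum_{u\in B}\sum_{z\in E}g_k(z+ku)\,g_l(z+lu)\Bigr|\le w^{-33}\lambda^4 .
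\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix $u'$ and put $\psi(z)=\chi_E(z)g_l(z+lu')$. By Parseval's identity,
\[
\sum_{v\in\Z^2}\Bigl|\sum_z\psi(z)g_k(z+v)\Bigr|^2\le\|\psi\|_2^2\,\|g_k\|_*^2\le4w^{-80}n^6 .
\]
By \eqref{eq:prim}, the second moment of the sum in (a) is at most $8w^{-80}n^6\lambda^{-2}$. Since $n=10w^2\lambda$, this is $O(w^{-68}\lambda^4)$.

(b) By Fourier inversion, the left side is at most
\[
\|g_k\|_*\iint|\widehat{g_l}(\zeta)|\;|\widehat{\chi_E}(\xi+\zeta)|\;|\widehat{\chi_B}(k\xi+l\zeta)|\,d\xi\,d\zeta .
\]
Since $k\ne0$ and $k\ne l$, the maps $(\xi,\zeta)\mapsto(\zeta,k\xi+l\zeta)$ and $(\xi,\zeta)\mapsto(\xi+\zeta,k\xi+l\zeta)$ are surjective endomorphisms of $(\R/\Z)^4$. They therefore preserve the uniform measure. The Cauchy--Schwarz inequality with weight $|\widehat{\chi_B}(k\xi+l\zeta)|$ and (F3) now give the bound
\[
\|g_k\|_*\,\|g_l\|_2\,|E|^{1/2}\int|\widehat{\chi_B}|=O(w^{-34}\lambda^4\log^2n).\qedhere
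\]
\end{proof}

\subsection{A single estimate}
The following algorithm estimates $f$ on a cell $Q\subseteq Z_{j+1}$ from one bundle of spacing $\Delta_j$.

\begin{alg}[\textsc{Weighted Backprojection}]\label{alg:back}
For each direction $u$ of the bundle with reach in $[\sqrt{R_j},R_j]$, compute
\[
D_u(z)=S_u(z)-\sum_{k=1}^{K_u}f_k(z+ku)\qquad(z\in Q).
\]
Retain $u$ if $\sum_{z\in Q}D_u(z)^2\le400K_u\lambda^2$. At $z\in Q$, return $1$ if
\[
\sum_{u\text{ retained}}\frac{D_u(z)-1/2}{K_u}>0,
\]
and return $0$ otherwise.
\end{alg}

It is essential that the next bound holds for an arbitrary set $E$. We will apply it to the errors of an independent estimate.

\begin{lem}\label{lem:estimate}
Fix $E\subseteq Q$. With probability at least $1-w^{-30}$ over the bundle, the number of points of $E$ at which Algorithm~\ref{alg:back} errs is at most
\[
\tfrac13\delta_j^{3/4}|E|+\lambda^2R_j^{-1/6}.
\]
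\end{lem}

\begin{proof}
We omit the index $j$. The reaches that occur are all members of one residue class modulo $\Delta$ in $[\sqrt R,R]$. They do not depend on the random choices. Hence
\begin{equation}\label{eq:harmonic}
A:=\sum_u\frac1{K_u}\ge\frac1{2\Delta}\log\frac{R}{\sqrt R+\Delta}\ge\frac{\log R}{5\Delta},
\qquad \sum_u\frac1{K_u^2}\le R^{-1/2}.
\end{equation}
In particular, $A\ge1000\delta^{1/4}$.

By \eqref{eq:S} we have $D_u=f+N_u$ on $Q$, where $N_u(z)=\sum_{k=1}^{K_u}g_k(z+ku)$. Apply \eqref{eq:prim} and then expand the square. Lemma~\ref{lem:clean} bounds the diagonal terms and Lemma~\ref{lem:corr}(b) the others, so that
\begin{equation}\label{eq:second}
\E\sum_{z\in E}N_u(z)^2\le18K_u\delta|E|+\lambda^2/w .
\end{equation}

The same bound with $Q$ in place of $E$ gives $\E\sum_QD_u^2\le40K_u\lambda^2$. Thus the directions are retained independently, each with probability at least $9/10$. By \eqref{eq:harmonic} and Hoeffding's inequality,
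\begin{equation}\label{eq:weight}
\sum_{u\text{ retained}}1/K_u\ge A/2,
\end{equation}
except with probability $\exp(-0.32A^2\sqrt R)$.

Put $Y_u=K_u^{-2}\sum_EN_u^2$ if $u$ is retained, and $Y_u=0$ otherwise. Then
\begin{equation}\label{eq:split}
\sum_{z\in E}\Bigl(\sum_{u\text{ retained}}\frac{N_u(z)}{K_u}\Bigr)^2
\le\sum_uY_u+\sum_{u\ne u'}\frac{1}{K_uK_{u'}}\Bigl|\sum_{z\in E}N_u(z)N_{u'}(z)\Bigr| .
\end{equation}
The $Y_u$ are independent, and the retention rule gives $0\le Y_u\le1000\lambda^2/K_u$. By \eqref{eq:second}, their sum has mean at most $18\delta A|E|+\lambda^2/w$. It exceeds its mean by $\lambda^2R^{-1/5}$ with probability at most $\exp(-2\cdot10^{-6}R^{1/10})$.

The last sum in \eqref{eq:split} has at most $R^2\le w$ terms. By Lemma~\ref{lem:corr}(a), each has mean at most $w^{-33}\lambda^2$. So this sum exceeds $\lambda^2/w$ with probability at most $w^{-31}$.

By \eqref{eq:sizes}, the three exceptional probabilities add up to at most $w^{-30}$. Suppose that none of the three events occurs. By \eqref{eq:weight}, every error in $E$ contributes at least $A^2/16$ to the left side of \eqref{eq:split}. The number of errors is therefore at most
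\[
\frac{16}{A^2}\bigl(18\delta A|E|+3\lambda^2R^{-1/5}\bigr)\le\tfrac13\delta^{3/4}|E|+\lambda^2R^{-1/6}.\qedhere
\]
\end{proof}

\subsection{The decoder}
We draw three bundles of spacing $\Delta_j$ for each $j<J$. We also draw $M=\lceil\log n\rceil$ \emph{final bundles} of spacing $\Delta_*=\lceil\log^2n\rceil$. All bundles are independent, and the same bundles serve all cells.

\begin{alg}[\textsc{Front Decoding}]\label{alg:front}
Process the cells $Q_0$ in order, as follows.
\begin{enumerate}[(1)]
\item Set $\tilde f_0=0$.
\item For $j=0,\dots,J-1$, compute the functions $f_k$ of Lemma~\ref{lem:clean} from $\tilde f_j$. Run Algorithm~\ref{alg:back} on all cells of $Z_{j+1}$ with each of the three bundles of round $j$. Let $\tilde f_{j+1}$ be the pointwise majority of the results.
\item From each final bundle take the direction $u$ with reach $r\in[\Delta_*,2\Delta_*)$. For $z\in Q_0$, compute
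\[
\sum_{k=0}^{2r}f(z+ku)-\sum_{k=1}^{2r}\tilde f_J(z+ku).
\]
Declare $z\in F$ if more than half of these $M$ numbers equal $1$.
\end{enumerate}
\end{alg}

The first sum in step (3) is available by \eqref{eq:known} and Lemma~\ref{lem:chord} with $t=1$. Its points lie in $Z_J$ or outside $G$. Note that, while processing $Q_0$, the algorithm uses only the sketches of cells in $Z_0$.

\begin{thm}\label{thm:front}
For every fixed $F\subseteq G$ and every fixed choice of sketches, \textsc{Front Decoding} returns $F$ with probability at least $1-w^{-19}$. It runs in polynomial time, and its X-rays have total cost $O(n^2/\log n)$.
\end{thm}

\begin{proof}
All steps take polynomial time. Since $\delta_j$ decays doubly exponentially, the cost is at most
\[
\sum_{j<J}\frac{60n^2}{\Delta_j}+\frac{20Mn^2}{\Delta_*}
=O\Bigl(\frac{n^2}{\log n}\Bigr)\Bigl(1+\sum_{j\ge0}100^j\delta_j^{1/4}\Bigr)=O\Bigl(\frac{n^2}{\log n}\Bigr).
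\]

For each $Q_0$, consider the \emph{ideal run} of steps (1)--(3), in which the true values on all earlier cells are supplied. If all ideal runs succeed, then by induction the actual computation coincides with them. In an ideal run, $\tilde f_j$ depends only on the bundles of rounds before $j$.

Condition on those bundles, and suppose that $\tilde f_j$ is $j$-accurate. Let $W=Q\cap\Gamma$, where $Q\subseteq Z_{j+1}$ is a cell, $k\le2R_{j+1}$, and $\Gamma$ is a coset of $k\Z^2$. Let $E_1,E_2,E_3\subseteq W$ be the sets on which the three estimates err. For $a<b$, apply Lemma~\ref{lem:estimate} to bundle $a$ with $E=W$. Then condition on bundle $a$, and apply the lemma to bundle $b$ with $E=E_a$. Except with probability $6w^{-30}$, all three pairs satisfy
\[
|E_a\cap E_b|\le\tfrac19\delta_j^{3/2}|W|+2\lambda^2R_j^{-1/6}.
\]
The majority errs only in these intersections. Recall that $|W|\le2\lambda^2/k^2$ and $k^2\le4R_j^{1/50}$. By \eqref{eq:sizes}, the number of its errors in $W$ is at most
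\[
\tfrac23\delta_j^{3/2}\lambda^2/k^2+6\lambda^2R_j^{-1/6}\le\delta_j^{3/2}\lambda^2/k^2=2\delta_{j+1}\lambda^2/k^2 .
\]
There are at most $w^9$ choices of $(Q_0,j,Q,k,\Gamma)$. Hence, except with probability $w^{-20}$, the function $\tilde f_J$ is $J$-accurate in every ideal run.

Now fix an ideal run with $J$-accurate $\tilde f_J$, and let $z\in Q_0$. For a box $B$ and $1\le k\le4\Delta_*$, the set $z+kB$ meets at most $4k^2$ cells. By \eqref{eq:accurate}, it contains at most $8\delta_J\lambda^2$ points of $Z_J$ at which $\tilde f_J\neq f$. By \eqref{eq:prim}, each number in step (3) therefore differs from $f(z)$ with probability at most $64\Delta_*\delta_J=O(1/\log n)$. These $M$ events are independent. So $z$ is misclassified with probability at most $2^M(64\Delta_*\delta_J)^{M/2}\le n^{-3}$. Summing over $z\in G$ completes the proof.
\end{proof}

\section{Measurement models}\label{sect:models}

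It remains to obtain the sketches. Fix a prime $p\in[n,2n]$ and put
\[
\eta=w^{-46},\qquad P=\{0,1/p,\dots,(p-1)/p\}^2 .
\]
It suffices to approximate $\widehat{f\chi_Q}(\xi)$ within $\eta n^2$ for all $\xi\in P$. By (F2), the inverse discrete Fourier transform of these approximations is then a sketch of $Q$.

\subsection{Complete X-rays}
A prescribed Fourier coefficient is cheap to measure.

\begin{lem}\label{lem:query}
For a cell $Q$ and $\xi\in P$, the value $\widehat{f\chi_Q}(\xi)$ can be approximated within $\eta n^2$, in polynomial time, from X-rays of total cost $O(w^{184}n^{3/2})$.
\end{lem}

\begin{proof}
Let $\zeta\in P$. By the pigeonhole principle, there is a nonzero $u\in\Z^2$ with $|u_1|,|u_2|\le\sqrt p$ and $u\cdot\zeta\in\Z$. Since $p$ is prime, $u$ can be taken primitive. The function $e(-z\cdot\zeta)$ is constant on lattice lines parallel to $u$. So $\widehat f(\zeta)$ can be computed from one X-ray of cost at most $2n\sqrt p$.

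Expand $\chi_Q$ in its Fourier series on $(\Z/p\Z)^2$. Let $\psi$ be the part with frequencies $(a,b)/p$, $|a|,|b|\le\eta^{-2}$. The coefficients of an interval have modulus at most $p/(2|a|)$ for $0<|a|\le p/2$. Hence Parseval's identity gives $\|\chi_Q-\psi\|_2^2\le\eta^2p\lambda$. As $\|f\|_2\le n$ and $p\lambda\le n^2$, replacing $\chi_Q$ by $\psi$ changes $\widehat{f\chi_Q}(\xi)$ by at most $\eta n^2$. Finally, $\widehat{f\psi}(\xi)$ is a known linear combination of $O(\eta^{-4})$ values of $\widehat f$ on $P$.
\end{proof}

We cannot afford to do this for all $\xi\in P$, so we must first locate the large coefficients. Let $B_0=(0,\rho)+\{0,\dots,\lambda-1\}^2$. For $u\in B_0$ put
\[
V_u(z)=\sum_{k=0}^{w-1}f(z+ku).
\]
Let $L=\lfloor\eta^5n\rfloor$. We call $\theta\in\R$ \emph{resonant} if $q\theta$ lies within $w^3/L$ of an integer for some integer $1\le q\le w^2$.

\begin{lem}\label{lem:detect}
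Suppose that $|\widehat{f\chi_Q}(\xi)|\ge\eta n^2$ and that some coordinate of $\xi$ is not resonant. Then a random direction $u$ in $B_0$ satisfies $|\widehat{V_u\chi_Q}(\xi)|\ge\frac45\eta^5n^2$ with probability at least $1/2$.
\end{lem}

\begin{proof}
We have
\[
\widehat{V_u\chi_Q}(\xi)=\sum_{k=0}^{w-1}a_k(u)\,e(ku\cdot\xi),\qquad a_k(u)=\sum_{z\in Q+ku}f(z)e(-z\cdot\xi).
\]
Assume that $\xi_1$ is not resonant; otherwise use columns instead of rows. Partition the rows of $B_0$ into segments with between $L$ and $2L$ points. Fix a segment and a point $u^0$ in it, and put $\Pi(\theta)=\sum_{k<w}a_k(u^0)e(k\theta)$. For $u$ in the segment we have $|a_k(u)-a_k(u^0)|\le4k\lambda L$. Therefore
\begin{equation}\label{eq:freeze}
|\widehat{V_u\chi_Q}(\xi)-\Pi(u\cdot\xi)|\le2w^2\lambda L\le\tfrac15\eta^5n^2 .
\end{equation}

Now $|\Pi|\le w\lambda^2\le n^2$, and the constant term of $\Pi$ is $\widehat{f\chi_Q}(\xi)$. Since $\Pi$ is a polynomial in $e(\theta)$, Jensen's formula gives
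\[
\int_0^1\log\bigl(|\Pi(\theta)|/n^2\bigr)\,d\theta\ge\log\eta .
\]
So $\Theta=\{\theta\in\R/\Z:|\Pi(\theta)|<\eta^5n^2\}$ has measure at most $1/5$. It is a union of at most $w$ arcs, because $|\Pi|^2$ is a trigonometric polynomial of degree less than $w$.

By the Erd\H os--Tur\'an inequality \cite[Ch.~2]{KN}, the discrepancy of $\theta_1,\dots,\theta_N$ is
\[
O\Bigl(\frac1H+\sum_{q=1}^H\frac1{qN}\Bigl|\sum_{i}e(q\theta_i)\Bigr|\Bigr)
\]
for every positive integer $H$. Along the segment, the numbers $u\cdot\xi$ form a progression with difference $\xi_1$. For $H=w^2$, each of its exponential sums has modulus at most $L/w^3$, so its discrepancy is $O(w^{-2})$. Thus $u\cdot\xi\in\Theta$ for a fraction at most $1/5+O(1/w)\le1/4$ of the segment. The assertion follows from \eqref{eq:freeze} and \eqref{eq:prim}.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
There is a reliable polynomial-time scheme for \textsc{Recovery} that reads only complete X-rays and has cost $O(n^2/\log n)$. The X-rays that it requests adaptively have total cost at most $n^{3/2+\alpha}$.
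\end{thm}

\begin{proof}
In advance, draw the bundles of \textsc{Front Decoding} and $\lceil\log^2n\rceil$ independent random directions in $B_0$. The latter have total cost $O(n^2w^{-1}\log^2n)$.

For a cell $Q$, let $\Xi_Q$ consist of those $\xi\in P$ for which both coordinates are resonant, or for which $|\widehat{V_u\chi_Q}(\xi)|\ge\frac12\eta^5n^2$ for one of the chosen $u\in B_0$. Each multiplier $q\le w^2$ permutes the residues modulo $p$. Hence there are $O(w^5p/L)=O(w^{235})$ resonant values of a coordinate. By Parseval's identity, each $u$ contributes $O(\eta^{-10})=O(w^{460})$ frequencies. Thus $|\Xi_Q|\le w^{471}$.

Approximate $\widehat{f\chi_Q}$ by Lemma~\ref{lem:query} on $\Xi_Q$, and by $0$ on the rest of $P$. By Lemma~\ref{lem:detect}, this yields sketches of all cells, except with probability $100w^4p^2\,2^{-\log^2n}$. These sketches do not depend on the bundles, so Theorem~\ref{thm:front} applies to them. The X-rays needed for them have total cost $O(w^{659}n^{3/2})\le n^{3/2+\alpha}$.

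It remains to check that $\Xi_Q$ can be computed by the time it is needed, that is, when $Q\subseteq Z_0$. Let $z\in Z_0$ and $u\in B_0$. For $k\le-1$ we have
\[
y(z+ku)\le R_0^2+1-(\rho-2\lambda)/h\le-1,
\]
and for $k\ge w$ we have $z+ku\notin G$. So, by \eqref{eq:known}, the X-ray in direction $u$ yields $V_u$ on $Z_0$, as long as all earlier cells have been decoded correctly. A run that would exceed the stated budget must already have erred, and is stopped.
\end{proof}

\subsection{Non-adaptive measurements}
The line through $z\in G$ in direction $(1,n)$ meets $G$ only in $z$. Its line sum is therefore $f(z)$.

\begin{thm}\label{thm:nonadaptive}
There are reliable non-adaptive schemes of cost $O(n^2/\log n)$ of each of the following two kinds.
\begin{enumerate}[(i)]
\item The scheme runs in polynomial time, and reads complete X-rays and at most $n^\alpha$ further lines.
\item The scheme runs in time $O(2^{n^\alpha})$, and reads only complete X-rays.
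\end{enumerate}
\end{thm}

\begin{proof}
(i) Read $f$ at $T=w^{100}$ independent uniform points $z^1,\dots,z^T$ of $G$. For each cell $Q$ and each $\xi\in P$, the number
\[
\frac{n^2}{T}\sum_{i=1}^Tf(z^i)\chi_Q(z^i)e(-z^i\cdot\xi)
\]
has mean $\widehat{f\chi_Q}(\xi)$. By Hoeffding's inequality, it deviates from its mean by more than $\eta n^2$ with probability at most $4\exp(-T\eta^2/4)=4\exp(-w^8/4)$. A union bound gives all sketches, and Theorem~\ref{thm:front} applies.

(ii) Run the scheme in (i) for each of the $2^T$ possible vectors $(f(z^1),\dots,f(z^T))$. This produces a list of at most $2^T$ sets, which contains $F$ whenever the scheme in (i) succeeds. Let $U=\lceil n^{2/3}\rceil$. In advance, draw $T$ further directions $(1,b)$, with $b$ independent and uniform in $\{U,\dots,2U-1\}$. Their cost is $O(Tn^{5/3})=o(n^2/\log n)$. Return a member of the list that matches these X-rays.

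Let $F'\ne F$ be on the list, and let $C$ be the convex hull of the support of $g=\chi_F-\chi_{F'}$. Suppose that $g$ is a ghost for $(1,b)$. Then a supporting line of $C$ in this direction contains two points of the support. So $C$, which may be a segment, has an edge of length at least $U$ in this direction. The perimeter of $C$ is at most $4n$, so this happens for at most $4n/U\le U/4$ values of $b$. Hence a wrong set matches all $T$ X-rays with probability at most $2^T4^{-T}$.
\end{proof}

\begin{cor}\label{cor:dynamic}
Let particles start from an arbitrary subset of $G$ and be observed by two fixed cameras in the coordinate directions. Suppose that the experimenter chooses the shears between the exposures. Then all tracks can be reconstructed reliably, in polynomial time, from $O(n^2/\log n)$ line sums.
\end{cor}

\begin{proof}
Every X-ray requested in Theorem~\ref{thm:main} is either the vertical X-ray of $F$ or the horizontal X-ray of some $\Phi_s(F)$.
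\end{proof}

All directions in Theorem~\ref{thm:nonadaptive}(ii) have finite non-negative slopes and are chosen in advance. That scheme therefore needs only one camera, which observes the steady flow $s\mapsto\Phi_s$ at random times.

\section{Uniqueness for fixed lines}\label{sect:unique}

Lemma~\ref{lem:chord} also gives information about directions that involve no random choices.

\begin{thm}\label{thm:ghosts}
There is an explicit set of directions of total cost $O(n^2(\log\log n)^2/\log n)$ whose lattice $\Lambda$ of integer-valued ghosts satisfies
\[
\sum_{g\in\Lambda\setminus\{0\}}\exp\bigl(-\|g\|_2^2/\log n\bigr)\le4n^{-2}.
\]
\end{thm}

\begin{proof}
We may enlarge $n$ to a power of $2$. In this proof, let $J=\lceil\log_2(4\log^2n)\rceil$, let $R$ be the largest power of $2$ with $16R^{6J}\le n$, and let $\Delta=\lfloor(\log R)/10\rfloor$. For $1\le j\le J$ put $\rho_j=n/R^{3j}$ and $h_j=n/R^{6j}$, and take the directions
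\[
(\rho_j,\,mh_j+1)\qquad(m\in\Delta\Z\cap[0,3R^{3j}]).
\]
They are primitive, because $\rho_j$ is a power of $2$ and $h_j$ is even. Their total cost is at most $20Jn^2/\Delta=O(J^2n^2/\log n)$.

We claim that every real ghost $g$ that vanishes wherever $\varphi<\varphi(c)$ satisfies
\begin{equation}\label{eq:lead}
|g(c)|\le2^{-J/2}\|g\|_2 .
\end{equation}
Let $x_j,y_j$ be the local coordinates at $c$ for the scale $\rho_j$. Suppose that $0\le z_1\le2n$, $|x_j(z)|\le1$ and $y_j(z)\le1$. By Lemma~\ref{lem:chord}, $\sum_{k=0}^{2r}g(z+ku)=0$ for every direction $u$ of level $j$ with reach $r\in[\sqrt R,R]$. Averaging over these directions gives
\begin{equation}\label{eq:expand}
g(z)=-\sum_u\frac1{2rA_j}\sum_{k=1}^{2r}g(z+ku),\qquad A_j=\sum_u\frac1{2r}.
\end{equation}
As in \eqref{eq:harmonic}, we have $A_j\ge2$. The squares of the coefficients in \eqref{eq:expand} add up to $1/A_j\le1/2$.

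The points on the right of \eqref{eq:expand} have $|x_j|\le R^2$ and $y_j\le R^2$. For $j>1$ this implies $|x_{j-1}|\le1$ and $y_{j-1}\le1$. So we can start at $z=c$ and apply \eqref{eq:expand} for $j=J,\dots,1$. The first coordinates stay below $n+2R\sum_j\rho_j\le2n$. This expresses $g(c)$ through the values of $g$ at the points $c+\sum_jk_ju^{(j)}$, with coefficients whose squares add up to at most $2^{-J}$.

These points are distinct. Indeed, the first coordinate determines $\sum_jk_j\rho_j$, and hence all $k_j$, because $1\le k_j<R^3$. The second coordinate then determines $\sum_jk_jr_jh_j$, and hence all reaches $r_j$, because $k_jr_j<R^6$. Now \eqref{eq:lead} follows from the Cauchy--Schwarz inequality.

The rest is a standard estimate for Gaussian sums; cf.\ \cite{Ban}. Put $\sigma=1/\log n$ and $\mu(X)=\sum_{g\in X}\exp(-\sigma\|g\|_2^2)$. By Poisson summation, translating a lattice within its linear span does not increase $\mu$.

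List the points of $G$ as $c^1,c^2,\dots$ in order of $\varphi$. Let $\Lambda_i$ consist of the members of $\Lambda$ that vanish at $c^1,\dots,c^{i-1}$. For $a\in\Z$, the set $\{g\in\Lambda_i:g(c^i)=a\}$ is empty or a coset of $\Lambda_{i+1}$. By \eqref{eq:lead}, the affine hull of such a coset has distance at least $2^{J/2}|a|$ from the origin. Consequently,
\[
\mu(\Lambda_i)\le\mu(\Lambda_{i+1})\sum_{a\in\Z}\exp(-\sigma2^Ja^2)\le(1+3n^{-4})\,\mu(\Lambda_{i+1}).
\]
Hence $\mu(\Lambda)\le(1+3n^{-4})^{n^2}\le1+4n^{-2}$.
\end{proof}

\begin{cor}\label{cor:unique}
\begin{enumerate}[(i)]
\item There is a family of $O(n^2(\log\log n)^2/\log n)$ lines whose line sums distinguish any two subsets of $G$.
\item Take any subset of $G$, and change the status of each point independently with probability $1/\log n$. With probability at least $1-4n^{-2}$, the resulting set is determined among all subsets of $G$ by the X-rays of Theorem~\ref{thm:ghosts}.
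\end{enumerate}
\end{cor}

\begin{proof}
Again let $\sigma=1/\log n$. Two distinct sets with the same X-rays differ by a nonzero $g\in\Lambda$ with values in $\{-1,0,1\}$. The support of $g$ has $\|g\|_2^2$ points.

For (i), select each point of $G$ independently with probability $\sigma$. The selection misses the support of $g$ with probability at most $\exp(-\sigma\|g\|_2^2)$. By Theorem~\ref{thm:ghosts} and Markov's inequality, some selection of at most $2\sigma n^2$ points meets all these supports. Add the lines in direction $(1,n)$ through the selected points.

For (ii), a given difference $g$ prescribes the perturbed set on the support of $g$. This event has probability at most $(1-\sigma)^{\|g\|_2^2}$. Now sum over $g$.
\end{proof}

\section{Conclusion}\label{sect:conclusion}

The knowledge that an image is binary saves a factor of order $\log n$ in the number of line sums. This holds for every image, it can be exploited in polynomial time, and no larger saving is possible. There is no conflict with the hardness results of \cite{AG,GGP}, since our directions grow in number and are drawn after the set has been fixed.

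The results are asymptotic. The constants are large, the direction vectors are long, and the data are assumed to be exact.

Two questions remain open. We do not know whether a reliable scheme of optimal cost can be non-adaptive, run in polynomial time and use only complete X-rays, all at once. Theorems~\ref{thm:main} and~\ref{thm:nonadaptive} achieve any two of these properties. Nor do we know whether complete X-rays of cost $o(n^2)$ can distinguish all subsets of $G$ without the additional lines used in Corollary~\ref{cor:unique}.

\end{document}
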